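# Superintegrability of (q,t) ensembles: a Koornwinder-level identity and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Forrester evaluated the average of a Macdonald polynomial in the $(q,t)$ Gaussian ensemble. We extend their identity to the Koornwinder ensemble, at the top of the $q$-Askey scheme. We then prove a converse: a compactly supported weight with infinite support on both sides of the origin is superintegrable for all $N$ and all $t=q^m$ if and only if it is a big $q$-Jacobi weight. It suffices to test two and three particles at $t=q^2$. For one-sided weights we construct a non-classical family that is superintegrable for every $N$.

## 1. Known and new results

Throughout, $0<q<1$. Let $P_\lambda$ be the Macdonald symmetric function with parameters $(q,t)$. Write $f[c_k]$ for the image of $f$ under $p_k\mapsto c_k$, and put
$$(z)_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-1}t^{1-i})=P_\lambda\Big[\frac{1-z^k}{1-t^k}\Big]\Big/P_\lambda\Big[\frac1{1-t^k}\Big].$$

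A *weight* is a finite positive measure $\mu$ on $\mathbb R$ with compact infinite support. For $t=q^m$, $m\in\mathbb Z_{>0}$, its $N$-particle ensemble is
$$\langle f\rangle=\frac{\int f\Delta_m\,d\mu^{\otimes N}}{\int\Delta_m\,d\mu^{\otimes N}},\qquad \Delta_m=\prod_{i<j}\Big((x_i-x_j)\prod_{|p|<m}(x_i-q^px_j)\Big).$$
Following [CM], call $\mu$ *$(m,N)$-superintegrable* if the denominator is nonzero and
$$\langle P_\lambda\rangle=P_\lambda[\varphi_k]\prod_{(i,j)\in\lambda}G(q^{j-1}t^{1-i})\qquad(\ell(\lambda)\le N)\tag{1}$$
for some complex numbers $\varphi_k$ and nonzero complex numbers $G(\cdot)$. These may depend arbitrarily on $m$ and $N$.

Let $b<0<a$ and $\mathbb L=\{aq^n,bq^n:n\ge0\}$. A *big $q$-Jacobi weight* is a measure on $\mathbb L$ with masses proportional to
$$|x|\,\frac{(qx/a;q)_\infty(qx/b;q)_\infty}{(cx;q)_\infty(dx;q)_\infty},\tag{2}$$
where $c,d\in\mathbb C$ and $(1-cx)(1-dx)>0$ on $\mathbb L$. For these weights,
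$$\langle P_\lambda\rangle=\frac{(t^N)_\lambda}{(abcd\,t^{2N-2})_\lambda}\,P_\lambda\Big[\frac{a^k+b^k-(abt^{N-1})^k(c^k+d^k)}{1-t^k}\Big].\tag{3}$$

**Previous results.** The main theorem of Byun and Forrester [BF], conjectured in [MPS], is (3) with $c=d=0$. Its little $q$-Jacobi counterpart is the Kaneko–Macdonald integral [Ka], [M, VI.9, Ex. 3].

Cassia and Mishnyakov [CM] then proved (1) for ten models: refined Chern–Simons theory, and models with at most two fundamental and two anti-fundamental multiplets. Liu, Wang, Yang and Zhao [LWYZ] obtained similar results independently. I regard (3) as known, since it belongs to the class treated there. These papers give sufficient conditions for (1), and do not rule out other weights.

For the Koornwinder ensemble, Rains [R, §5] evaluated the average of the interpolation polynomial $P^*_\lambda(x;s)$ when $s$ is one of the parameters of the density. For general $s$, his connection formula gives a sum over subpartitions of $\lambda$.

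**New results.** For $0<t<1$ and $0<|t_r|<1$, let $\langle\cdot\rangle_K$ be the normalised average on the $N$-torus with density
$$\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_{r=0}^3(t_rx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty},$$
where a product over all signs is understood.

Let $P_\lambda^*(x;s)$ be Okounkov's $BC_n$ interpolation polynomial [Ok], in the monic normalisation $\bar P^{*(n)}_\lambda$ of [R, §3]. Let $\tilde P^*_\lambda[\,\cdot\,;U,s]$ be its lift [R, §6]. The lift is a symmetric function, rational in $q,t,U,s$, with top-degree component $P_\lambda$, such that
$$\tilde P^*_\lambda\Big[\sum_{i=1}^n(x_i^k+x_i^{-k});\,t^n,s\Big]=P_\lambda^*(x_1,\dots,x_n;s)\qquad(n\ge\ell(\lambda)).$$

**Theorem 1.** *Let $\kappa^2=t^{N-2}t_0t_1t_2t_3$ and $\ell(\lambda)\le N$. Then, as rational functions of the parameters,*
$$\langle P^*_\lambda(x;s)\rangle_K=\kappa^{|\lambda|}\frac{(t^N)_\lambda}{(\kappa^2t^N)_\lambda}\,\tilde P^*_\lambda\Big[\sum_{r=0}^3\frac{(t_r/\kappa)^k-(t\kappa/t_r)^k}{1-t^k};\ \kappa^2t^N,\ \frac s\kappa\Big].$$

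All five parameters $t_0,\dots,t_3,s$ are free. Formula (3), and hence the theorem of [BF], is a limiting case (§3).

Call a weight *two-sided* if its support has infinitely many points on each side of $0$. The weight in [BF] is two-sided.

**Theorem 2.** *For a two-sided weight $\mu$, the following are equivalent.*

1. *$\mu$ is $(m,N)$-superintegrable for all $m,N\ge1$.*
2. *$\mu$ is $(2,2)$-superintegrable and $(2,3)$-superintegrable.*
3. *$\mu$ is a big $q$-Jacobi weight.*

We do not assume that $\mu$ is discrete, that it satisfies a difference equation, or that $G$ is rational. The three-particle condition cannot be dropped (§5). One-sided weights behave differently.

**Theorem 3.** *Let $t=q^m$ and $0<B<A<1$. Let $\mu$ have masses*
$$\mu\{q^n\}=\Big(1-\frac{tB}{A}q^n\Big)A^n\frac{(B/A;q)_n}{(q;q)_n}\qquad(n\ge0).$$
*Suppose that $C=ABt^{2N-1}/(Bt^N+ABt^{N-1}-A)$ is finite and not in $q^{\mathbb Z}$. Then*
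$$\langle P_\lambda\rangle=\frac{(t^N)_\lambda(At^{N-1})_\lambda}{(qBt^{2N-2})_\lambda(C)_\lambda}\,P_\lambda\Big[\frac{1-C^k}{1-t^k}+(q^k-1)\frac{C^k}{t^k}\Big].$$

For $(A,B)$ off countably many curves, this weight is therefore $(m,N)$-superintegrable for every $N$. Generically, its ratio $\mu\{qx\}/\mu\{x\}$ has degree two and takes the value $A\ne q$ at $x=0$. For (2) and its degenerations, a ratio of degree two takes the value $q$ there. So this family lies outside the big $q$-Jacobi class.

I have not found Theorems 1–3 in the literature. I do not classify one-sided weights, or weights that are superintegrable for a single $m\ne2$.

## 2. Proof of Theorem 1

We use two published facts in $n$ variables. Let $T_i$ be the shift $x_i\mapsto qx_i$, and put $U=t^{2n-2}t_0t_1t_2t_3$.

**The Koornwinder operator** [Ko]. Put
$$D=\sum_{i,\pm}\Phi_i(x^{\pm1})(T_i^{\pm1}-1),\qquad \Phi_i(x)=\frac{\prod_r(1-t_rx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}\frac{(1-tx_ix_j)(1-tx_i/x_j)}{(1-x_ix_j)(1-x_i/x_j)}.$$
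This operator is triangular on $BC_n$ orbit sums. Its entries are polynomial in the $t_r$, and its diagonal entries are
$$E_\lambda=\sum_it^{i-1}(q^{-\lambda_i}-1)(1-Uq^{\lambda_i-1}t^{2-2i}).\tag{4}$$
Its monic eigenfunctions $K_\lambda$ are symmetric in $t_0,\dots,t_3$ and orthogonal for $\langle\cdot\rangle_K$.

If $E_\lambda\neq0$ for all $\lambda\ne\emptyset$, there is a unique linear functional $I_n$ with $I_n(1)=1$ and $I_n\circ D=0$. Its values on orbit sums are rational in the $t_r$, with denominators that are products of $E_\lambda$'s. Generically $I_n$ extracts the coefficient of $K_\emptyset$, so it equals $\langle\cdot\rangle_K$.

**The binomial formula** [Ok], [R, §5]. We have
$$K_\lambda=\sum_{\nu\subset\lambda}b_{\lambda\nu}(U)\frac{k_\lambda}{k_\nu}P^*_\nu(x;t_0),\qquad k_\lambda=(t^{n-1}t_0)^{-|\lambda|}(t^n)_\lambda\prod_{r=1}^3(t^{n-1}t_0t_r)_\lambda.$$
Here $b_{\lambda\nu}\in\mathbb Q(q,t)(U)$ is independent of $n$, and $b_{\lambda\lambda}=1$. It collects the binomial coefficient and the factors $t^{n(\cdot)}$ and $C^\pm$ of [R].

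**Step 1: independence of $n$.** This step parallels Olshanski's stability property for big $q$-Jacobi polynomials [Ol].

Put $\tau=t^{(n-1)/2}$, $w_r=\tau t_r$ and $\sigma=\tau s$. Let a hat denote multiplication of the polynomial indexed by $\lambda$ by $\tau^{|\lambda|}/(t^n)_\lambda$. The binomial formula becomes $\hat K=C(w_0;w_1)\hat P^*(t_0)$, where, suppressing $w_2,w_3$,
$$C(w_0;w_1)_{\lambda\nu}=b_{\lambda\nu}(w_0w_1w_2w_3)\,w_0^{|\nu|-|\lambda|}\prod_{r=1}^3\frac{(w_0w_r)_\lambda}{(w_0w_r)_\nu}.$$
This matrix is unitriangular for inclusion and independent of $n$.

The Koornwinder polynomials with parameters $(s,t_0,t_2,t_3)$ are symmetric in $s$ and $t_0$. Hence
$$\hat P^*(s)=C(\sigma;w_0)^{-1}C(w_0;\sigma)\,\hat P^*(t_0)=C(\sigma;w_0)^{-1}C(w_0;\sigma)C(w_0;w_1)^{-1}\hat K.$$
Taking the coefficient of $K_\emptyset$ gives a single rational function $F_\lambda$ such that
$$\frac{\tau^{|\lambda|}}{(t^n)_\lambda}I_n\big(P_\lambda^*(x;s)\big)=F_\lambda(w_0,w_1,w_2,w_3,\sigma)\qquad\text{for all }n\ge\ell(\lambda).\tag{5}$$

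**Step 2: a point mass.** Treat $q,t,t_0,t_2,s$ as indeterminates. Take $n=j+l\ge\ell(\lambda)$ with $j,l\geq 1$, and specialise $t_0t_1=t^{1-j}$ and $t_2t_3=t^{1-l}$. Then $U=t^n$. For $\lambda\ne\emptyset$ we still have $E_\lambda\ne0$, because (4) equals $q^{-\lambda_1}-1$ at $t=0$.

Consider the point
$$Y=(t_0,tt_0,\dots,t^{j-1}t_0,\ t_2,tt_2,\dots,t^{l-1}t_2).$$
Each $\Phi_i(Y)$ vanishes. At the end of a string this is due to the factor $1-t_1Y_i$ or $1-t_3Y_i$, and elsewhere to $1-tY_i/Y_{i+1}$. Each $\Phi_i(Y^{-1})$ also vanishes, through $1-t_0/Y_i$, $1-t_2/Y_i$ or $1-tY_{i-1}/Y_i$. No denominator vanishes.

Thus evaluation at $Y$ annihilates the image of $D$, and so it equals $I_n$. Summing geometric series gives
$$\sum_i(Y_i^k+Y_i^{-k})=\sum_r\frac{t_r^k-(t/t_r)^k}{1-t^k}.$$

**Step 3: continuation.** Introduce $z$ by $tz^2=w_0w_1w_2w_3$. By (5) and Step 2,
$$F_\lambda=\frac{z^{|\lambda|}}{(tz^2)_\lambda}\tilde P^*_\lambda\Big[\sum_r\frac{(w_r/z)^k-(tz/w_r)^k}{1-t^k};\ tz^2,\ \frac\sigma z\Big]\tag{6}$$
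whenever $(w_0w_1,z)=(t^l,t^{(j+l-1)/2})$, with $w_0,w_2,\sigma$ free. These pairs are Zariski dense in the plane. Both sides are rational in $w_0,w_2,\sigma,w_0w_1,z$, so (6) holds identically.

Now take $n=N$ in (5) and $z=t^{(N-1)/2}\kappa$ in (6). ∎

## 3. Big q-Jacobi weights

Let $\mu$ be two-sided, with $a=\max\operatorname{supp}\mu$, $b=\min\operatorname{supp}\mu$ and moments $u_k=\int x^kd\mu$. On sequences define $(Sf)_k=f_{k+1}$ and $(Zf)_k=q^kf_k$. Since the support is infinite, $p(S)u$ is not eventually zero for any polynomial $p\neq0$.

A *relation* is an identity
$$\sum_{i=0}^eZ^iA_i(S)u=0,\qquad \deg A_i\le2,\quad A_0\neq 0\ne A_e,\tag{7}$$
valid for all large $k$.

**Lemma 4.** *If (7) holds, then $A_0\propto(x-a)(x-b)$ and $\operatorname{supp}\mu\subset\mathbb L\cup\{0\}$. Moreover $\sum_iA_i(q^{-i}x)\mu\{q^{-i}x\}=0$ for $x\ne0$.*

*Proof.* Push $A_i\mu$ forward by $x\mapsto q^ix$ and sum over $i$. The result has compact support and its high moments vanish, so it is supported at $0$. This gives the last assertion.

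It also shows that if $0\ne x\in\operatorname{supp}\mu$ and $A_0(x)\ne0$, then $q^{-i}x\in\operatorname{supp}\mu$ for some $i\ge1$. Hence $a$ and $b$ are the roots of $A_0$. Iteration gives the assertion about the support. ∎

**Lemma 5.** *A two-sided weight is big $q$-Jacobi with parameters $c,d$ if and only if, for all polynomials $g$,*
$$\int\frac{(x-a)(x-b)\,g(x/q)-ab(1-cx)(1-dx)\,g(x)}{x}\,d\mu(x)=0.\tag{8}$$

*Proof.* Taking $g=x^{k+1}$ gives the relation
$$(S-a)(S-b)u=qab\,Z(1-cS)(1-dS)u.\tag{9}$$
By Lemma 4, for $x\in\mathbb L$,
$$(1-qx/a)(1-qx/b)\,\mu\{qx\}=q(1-cx)(1-dx)\,\mu\{x\}.$$
Two-sidedness forces $(1-cx)(1-dx)>0$ on $\mathbb L$. The masses therefore equal (2) times constants $C_+$ and $C_-$ on the positive and negative halves.

For such masses, the contribution of $x\in\mathbb L$ to (8) is $J(x)-J(qx)$, where $J(x)=(x-a)(x-b)g(x/q)\mu\{x\}/x$. The sum over $\mathbb L$ telescopes to $ab\,g(0)(C_--C_+)$. Taking $g=x$ and then $g=1$ shows that (8) holds exactly when $\mu\{0\}=0$ and $C_+=C_-$. ∎

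**Deduction of (3) from Theorem 1.** First, $abcd<1$. This is clear if $cd\ge0$. If $c>0>d$, positivity at $x=a$ and $x=b$ gives $0<ac,bd<1$. So for $U=abcd\,t^{2N-2}$ we have $(U)_\lambda\neq0$, and $E_\lambda>0$ for $\lambda\ne\emptyset$. Also $\Delta_m\ge0$ on $\mathbb L^N$, and its integral is positive.

Following [SK], put $(t_0,t_1,t_2,t_3)=(a/\epsilon,b/\epsilon,c\epsilon,d\epsilon)$, replace $x$ by $x/\epsilon$, and let $\epsilon\to0$. Rescaled orbit sums tend to monomial symmetric polynomials, and $D$ tends to
$$\mathcal L=\sum_i\Big[\frac{abt^{N-1}(1-cx_i)(1-dx_i)}{qx_i^2}\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}(T_i-1)+\frac{(x_i-a)(x_i-b)}{x_i^2}\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}(T_i^{-1}-1)\Big].$$
The diagonal entries $E_\lambda$ do not depend on $\epsilon$. So $I_N$ tends to the unique functional $I$ with $I(1)=1$ and $I\circ\mathcal L=0$.

Multiply Theorem 1 by $\epsilon^{|\lambda|}$. Since $\kappa$ and $s$ are fixed, only top-degree components survive, and $I(P_\lambda)$ equals the right side of (3). This holds for generic $c,d$, and by rationality for all admissible $c,d$.

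It remains to show that $I=\langle\cdot\rangle$. For a symmetric polynomial $f$, define the polynomials
$$g_i=t^{N-1}\Delta_m\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\cdot\frac{(T_i-1)f}{x_i}=T_i\Big(\Delta_m\prod_{j\ne i}\frac{x_i-tx_j}{x_i-x_j}\Big)\frac{(T_i-1)f}{x_i}.$$
Then
$$q\Delta_m\mathcal Lf=\sum_ix_i^{-1}\big[ab(1-cx_i)(1-dx_i)g_i-(x_i-a)(x_i-b)T_i^{-1}g_i\big].$$
Each summand integrates to zero by (8). This proves (3), and with it the implication 3⇒1 of Theorem 2. ∎

## 4. The converse

The implication 1⇒2 is trivial, so it remains to prove 2⇒3. In this section $t=q^2$ and $N\in\{2,3\}$.

### 4.1 Superintegrability as a tensor identity

Put $V(x)=\prod_{i<j}(x_i-x_j)$, $n(Z)=\prod_{i<j}(Z_i-qZ_j)$, and
$$\psi_2=(Z_1-qZ_2)x_1+(Z_2-qZ_1)x_2,\qquad \psi_3=\sum_{w\in S_3}w\big(n(Z)x_1^2x_2\big)+\chi(Z)\,x_1x_2x_3,$$
$$\chi(Z)=(1-q)\Big[(q^{-1}+2+2q^2+q^3)Z_1Z_2Z_3-q\sum_{i\ne j}Z_i^2Z_j\Big].$$
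Here $w$ permutes $Z$ and $x$ simultaneously. These are the simplest of Chalykh's Baker–Akhiezer functions [Ch]. We need two properties.

**(a)** *$\psi_N$ is invariant under simultaneous permutations and under $Z\leftrightarrow x$.* For $N=3$, the coefficient of $w(x_1^2x_2)\,w'(Z_1^2Z_2)$ is $(-q)^{\operatorname{inv}(w^{-1}w')}$. The coefficient of $Z_1Z_2Z_3$ in $n(Z)$ is $q^2-q$, which matches that of $Z_i^2Z_j$ in $\chi$.

**(b)** *At $Z_1=qZ_2$, the polynomial $x_1\psi_N$ is symmetric in $x_1,x_2$.* For $N=3$ only three terms of the sum survive, and the claim reduces to $\chi(qZ,Z,Y)=(1-q^2)Z(Z-qY)(Y-q^2Z)$.

Put $\mathcal R_N=V(x)\psi_N$ and $\pi_y(x)=(x-y)(x-qy)$. Direct expansion gives
$$\mathcal R_2=(Z_1-qZ_2)x_1^2-(1+q)(Z_1-Z_2)x_1x_2+(qZ_1-Z_2)x_2^2,\tag{10}$$
$$\mathcal R_2|_{Z_2=0}=Z_1\pi_{x_2}(x_1),\qquad \mathcal R_3|_{Z_3=0}=Z_1Z_2\,\pi_{x_3}(x_1)\pi_{x_3}(x_2)\,\mathcal R_2,\tag{11}$$
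$$\mathcal R_3=(Z_3-qZ_1)(Z_3-qZ_2)\,\mathcal R_2\,x_3^4+\text{lower powers of }x_3.\tag{12}$$

For a sequence $f$, let $L_f$ be the functional $x^k\mapsto f_k$. Define
$$R^N_f(k)=L_f^{\otimes N}\big(x^k\mathcal R_N(Z;x)\big),\qquad Z_i=q^{k_i},\quad k\in\mathbb Z_{\ge0}^N.$$
This is a finite sum of tensor products of sequences $Z^iS^jf$. It is antisymmetric by (a), and it vanishes when some $|k_i-k_j|=1$ by (b).

Say that $\mu$ has *property $(\ast_N)$* if there are a nowhere vanishing sequence $\rho$ and a sequence $h$, with $h_k=0$ for $k<2N-2$, such that
$$R^N_u(k)=\rho_{k_1}\cdots\rho_{k_N}\,R^N_h(k)\qquad\text{for all }k.\tag{13}$$

**Lemma 6.** *A weight is $(2,N)$-superintegrable if and only if it has $(\ast_N)$ with $h_{2N-2}\neq0$.*

*Proof.* Let $k_i=\lambda_i+2(N-i)$ and $\Psi=x^k\psi_N$. By (a) and (b), $\Psi$ has the same value at $(x_i,x_j)=(qy,y)$ as at $(y,qy)$. Its antisymmetrisation is therefore $F\Delta_2/V$ for a symmetric polynomial $F$. The lexicographically leading term of $F$ is $n(Z)x^\lambda$.

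Now $F\Delta_2$ is the symmetrisation of $x^k\mathcal R_N$. Every exponent in $x^k\mathcal R_N$ is lexicographically at least $\lambda+(2N-2,\dots,2N-2)$, and so is its decreasing rearrangement. Macdonald's torus density is a constant multiple of $\Delta_2/(x_1\cdots x_N)^{2N-2}$. Hence $F$ is orthogonal on the torus to all lexicographically smaller monomial symmetric polynomials. It follows that $F=n(Z)P_\lambda$, that is,
$$N!\,R_f^N(k)=n(Z)\,L_f^{\otimes N}(P_\lambda\Delta_2),\qquad n(Z)\ne0.\tag{14}$$

Given $\varphi$, put $h_k=g_{k-2N+2}[\varphi]$, where $g_r=Q_{(r)}$ and $g_r=0$ for $r<0$. Every sequence whose first nonzero term is $h_{2N-2}=1$ arises in this way. The Cauchy identity [M, VI.4] and the torus norm formula [M, VI.9, Ex. 1] give
$$L_h^{\otimes N}(P_\lambda\Delta_2)=\text{const}\cdot\frac{(t^N)_\lambda}{(qt^{N-1})_\lambda}P_\lambda[\varphi],\qquad \text{const}\neq0.$$

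Up to constants, the box products in (1) are exactly the products $\prod_i\rho_{k_i}$, through $\rho_{k+1}/\rho_k=G(q^kt^{1-N})$. So by (14), identity (1) is equivalent to (13) for those $k$ with all $k_i-k_{i+1}\ge2$. Antisymmetry and the vanishing property extend (13) to all $k$. ∎

Let $\mathcal S$ be the space of *germs*, that is, sequences modulo eventually zero ones. It is a vector space over $\mathbb K=\mathbb C(Z)$.

By Lemma 4, $u$ and $Su$ are $\mathbb K$-independent. A relation, if one exists, is therefore unique up to a factor in $\mathbb K$, and $A_e$ is unique up to a scalar. Call $\mu$ *balanced* if it has a relation with
$$A_e\propto(x-qa)(x-qb).$$

### 4.2 Two particles

**Proposition 7.** *A two-sided weight with $(\ast_2)$ is big $q$-Jacobi or balanced.*

*Proof.* Put $v_j=\rho S^jh$. Let $W$ be the complex span of the sequences $u,Su,S^2u$, and let $\tilde W$ be that of $v_0,v_1,v_2$. Since $h_0=h_1=0$, the $v_j$ are linearly independent or all zero. Define an isomorphism $\Gamma:\mathbb C^3\to W$ by
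$$\Gamma(y)=y_0S^2u-(1+q)y_1Su+qy_2u.$$

Let $\mathcal O\subset\mathbb K$ be the local ring at $Z=0$, and let $E=\mathcal O(W+\tilde W)\subset\mathcal S$. This is a free $\mathcal O$-module of rank at least $r=\dim_{\mathbb K}\mathbb KW$, and $r\in\{2,3\}$.

Apply a functional $\eta\in(E/ZE)^*$ to the first tensor factor of (13), and cancel $-Z$ in the second. By (10),
$$\Gamma\big(\eta(u),\eta(Su),\eta(S^2u)\big)=\eta(v_0)v_2-(1+q)\eta(v_1)v_1+q\eta(v_2)v_0.$$
If $\eta$ vanishes on $W$, it therefore vanishes on $\tilde W$, and so $\eta=0$. Thus the triples $(\eta(S^ju))_j$ fill a space of dimension at least $r$, which $\Gamma$ maps into $\tilde W$.

If $r=3$, this gives $W=\tilde W$.

If $r=2$, there is a relation (7), and $A_0(S)u\in ZE$. The triples then fill the plane $A_0(x)^\perp$ annihilating the coefficient vector of $A_0$.

Repeat the argument at $Z=\infty$, using the module generated by $Z(W+\tilde W)$ over the local ring there, modulo $Z^{-1}$. Now $\eta$ kills $W+\tilde W$, and the triples $y_j=\eta(ZS^ju)$ fill $A_e(x)^\perp$. By (10), $\tilde W$ contains
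$$qy_0S^2u-(1+q)y_1Su+y_2u=q\,\Gamma(y_0,y_1/q,y_2/q^2).$$
So $\Gamma$ also maps the plane $A_e(qx)^\perp$ into $\tilde W$. Unless $\mu$ is balanced, the two planes differ, and again $W=\tilde W$.

Suppose now that $W=\tilde W$. Setting $k_2=0$ in (13) gives, for all $k\ge0$,
$$(Z-q)u_0S^2u-(1+q)(Z-1)u_1Su+(qZ-1)u_2u=\rho_0h_2(qZ-1)v_0.$$
Since $v_0\in W$, this has the form $A_0(S)u+ZA_1(S)u=0$. At $Z=1/q$, the coefficients of $u,Su,S^2u$ are
$$(q^{-1}-q)\,(0,-u_1,u_0)\ne0.$$
So we have a nontrivial relation with $A_1(0)=-qA_0(0)$, and it also holds at $k=-1$. By Lemma 4 it has the form (9) for some $c,d$. Its validity for all $k\ge-1$ is exactly (8), and Lemma 5 applies. ∎

### 4.3 From three particles to two

The next step amounts to pinning one particle at an endpoint of the support.

**Proposition 8.** *Let $\mu$ be two-sided and $(2,3)$-superintegrable, and suppose that it has a relation. Then $\pi_a\mu$ and $\pi_b\mu$ are two-sided weights with $(\ast_2)$.*

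*Proof.* They are two-sided weights by Lemma 4. We treat $\pi_a\mu$, whose moment sequence is $u'=\pi_a(S)u$. The other case is identical.

Let $M=\mathbb Ku+\mathbb KSu\subset\mathcal S$. It has dimension two, and $SM=M$. By Lemma 4, each $f\in M$ can be written as
$$f_k=a^kf^+(q^k)+b^kf^-(q^k)$$
with $f^\pm$ meromorphic at $0$. For example, $u^+(Z)=\sum_n\mu\{aq^n\}Z^n$.

For a nonzero component, the ratio of consecutive terms has a positive limit in the first case and a negative limit in the second. So the decomposition is unique, and it commutes with $S$ and $\mathbb K$. For the same reason,
$$f^+\ne0\ne f^-\quad\Longrightarrow\quad f\text{ and }Sf\text{ are }\mathbb K\text{-independent}.\tag{15}$$

Define $\theta:\mathcal S\otimes_{\mathbb C}\mathcal S\to\mathcal S\otimes_{\mathbb K}\mathcal S$ by $\theta(f\otimes f')=Sf\otimes f'$. This map sets $Z_1=qZ_2$. Writing $f\wedge f'=f\otimes f'-f'\otimes f$, we get from (10)
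$$\theta(R^2_f)=(q^2-1)Z\;Sf\wedge S^2f.\tag{16}$$

Take $\rho$ and $h$ from Lemma 6, so that $h_0=\dots=h_3=0\neq h_4$. Put $v_j=\rho S^jh$ and $\gamma=S\rho/\rho$. Then $Sv_j=\gamma v_{j+1}$.

*Step 1: the left side of (13).* Apply $f\mapsto f^+(Z_3)$ to the third factor of $R^3_u$. By (11), the result is a power series in $Z_3$ with constant term
$$\mu\{a\}\,Z_1Z_2\,R^2_{u'}.\tag{17}$$
By (15) and (16), $\theta(R^2_{u'})$ has rank two. In particular, (17) is nonzero.

*Step 2: $\gamma\in\mathbb K$ and $v_j\in M$.* Suppose that $Sh$ and $S^2h$ were $\mathbb K$-dependent. Then all $S^jh$, and hence all $v_j$, would lie on one $\mathbb K$-line. By (13), so would the second tensor factors of $R^3_u$, and hence those of $R^2_{u'}$. This contradicts Step 1. So $v_1$ and $v_2$ are independent.

Set $k_3=0$ in (13) and apply $\theta$. By (b), the left side is an antisymmetric element of $M\otimes_{\mathbb K}M$. By (12) and (16), the right side is a nonzero $\mathbb K$-multiple of
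$$\gamma v_1\otimes v_2-\gamma v_2\otimes v_1.$$
Hence $v_1,v_2$ form a basis of $M$, and this tensor equals $g\,v_1\wedge v_2$ for some $g\in\mathbb K^\times$. Thus $\gamma-g$ annihilates $M$. Since $u,Su\in M$ and $u_k>0$ for even $k$, we get $\gamma=g$ as germs. From $Sv_j=gv_{j+1}$ it follows that all $v_j$ lie in $M$, and that
$$g(Z)\,v_{j+1}^+(Z)=a\,v_j^+(qZ),\qquad v_j^+\ne0.\tag{18}$$

*Step 3: the right side of (13).* Let $\nu$ be the least order at $0$ among $v_0^+,\dots,v_4^+$, and let $y_j$ be the coefficient of $Z^\nu$ in $v_j^+$. If $g(0)$ is finite and nonzero, (18) shows that the $y_j$ form a geometric progression. Otherwise only $y_0$ or only $y_4$ is nonzero. In all cases $y_j=\alpha^j\beta^{4-j}$ for some $(\alpha,\beta)\neq(0,0)$.

Put $h'=(\beta S-\alpha)(\beta S-q\alpha)h$, so that $h'_0=h'_1=0$. Apply $f\mapsto f^+(Z_3)$ to the third factor of the right side of (13). The result has order at least $\nu$. By (11), its coefficient of $Z_3^\nu$ is
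$$Z_1Z_2\,(\rho\otimes\rho)R^2_{h'}.\tag{19}$$

*Step 4: (19) is nonzero.* By (15) and (16), it suffices to show that both components of $\rho h'\in M$ are nonzero.

Suppose that one vanishes, and let $\operatorname{pr}$ be the projection onto that component. Put $\bar h=\rho^{-1}\operatorname{pr}v_0$. Then $\operatorname{pr}v_j=\rho S^j\bar h$, so $(\beta S-\alpha)(\beta S-q\alpha)\bar h=0$. Thus the germ $\bar h$ is a combination of at most two geometric sequences. Since $V(x)$ divides $\mathcal R_3$, we get $R^3_{\bar h}=0$. Projecting all three factors of (13) gives $R^3_{\operatorname{pr}u}=0$.

Now take lowest-order coefficients in the third factor and then in the second. By (11), this gives $\pi_{y'}(S)\pi_y(S)\operatorname{pr}u=0$ for some $y,y'\in\mathbb L$. That is impossible, because $\mu$ has infinite support on each side.

So (17) and (19) are both the leading coefficient of the same series, and they are equal. After rescaling $h'$, this is $(\ast_2)$ for $\pi_a\mu$. ∎

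### 4.4 Proof of 2⇒3

Assume condition 2, and suppose that $\mu$ is not big $q$-Jacobi. By Lemma 6 and Proposition 7, $\mu$ is balanced. Write its relation as $S^2u=\sigma Su-\delta u$ with $\sigma,\delta\in\mathbb K$. Both are finite at $\infty$, and $\delta(\infty)=q^2ab$.

The weight $\pi_a\mu$ has endpoints $b$ and $a'$, where $0<a'\le q^2a$. Its moments satisfy $u'\wedge Su'=H\,u\wedge Su$ for some $H\in\mathbb K^\times$ that is finite at $\infty$. The corresponding coefficient in its relation is therefore $\delta'(Z)=\delta(Z)H(qZ)/H(Z)$. Hence
$$|\delta'(\infty)|\ge q^2|ab|>q^2|a'b|,$$
so $\pi_a\mu$ is not balanced. By Propositions 8 and 7, it is big $q$-Jacobi. The same holds for $\pi_b\mu$, whose endpoints are $a$ and some $b'$ with $q^2b\le b'<0$.

Consider the pairs of polynomials $(A,B)$, of any degree, with $A(S)u+ZB(S)u=0$. They form a vector space closed under $(A,B)\mapsto(f(x)A,f(qx)B)$, and $A$ determines $B$. By (9), applied to $\pi_a\mu$ and $\pi_b\mu$, there are such pairs with $\deg B\le4$ and
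$$A=\pi_a(x)(x-a')(x-b),\qquad A=\pi_b(x)(x-a)(x-b').$$
The greatest common divisor of these two polynomials is $(x-a)(x-b)$. By Bézout's identity there is a pair $((x-a)(x-b),B)$. Comparison with either pair above gives $\deg B\le2$.

This is a relation with $e=1$. Since $\mu$ is balanced, $B(qa)=0$. The recursion in Lemma 4 then gives $\mu\{q^na\}=0$ for all $n\ge2$, which contradicts two-sidedness. Theorem 2 is proved. ∎

## 5. Weights outside the classical family

### Proof of Theorem 3

Let $\langle\cdot\rangle_0$ be the average for the little $q$-Jacobi masses $A^n(B/A;q)_n/(q;q)_n$. Put $\hat P_\lambda=P_\lambda/P_\lambda(1,t,\dots,t^{N-1})$ and $Z_i=q^{\lambda_i}t^{N-i}$. The Kaneko–Macdonald integral and the Pieri rule [M, VI.6] read
$$\langle\hat P_\lambda\rangle_0=\frac{(At^{N-1})_\lambda}{(Bt^{2N-2})_\lambda},\qquad e_r\hat P_\lambda=\sum_{|I|=r}\frac{V(t^IZ)}{V(Z)}\hat P_{\lambda+I}.$$
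Here $t^IZ$ multiplies $Z_i$ by $t$ for $i\in I$, and $\lambda+I$ adds a box to each of those rows.

With $y=tB/A$, multilinearity of the determinant gives
$$\Big\langle\hat P_\lambda\prod_i(1-yx_i)\Big\rangle_0=\frac{\langle\hat P_\lambda\rangle_0}{\prod_i(1-Bt^{N-1}Z_i)}\cdot\frac{\det\big[(1-yt^j)Z_i^j+B(t^{j+1}-t^{N-1})Z_i^{j+1}\big]}{\det[Z_i^j]},$$
where $0\le j<N$. The column $j=N-2$ is a monomial, so column operations reduce all earlier columns to monomials. The ratio of determinants is therefore a constant multiple of $1-yt^{N-1}-Bt^{N-1}(1-t)\sum_iZ_i$. Dividing by the case $\lambda=\emptyset$, we obtain
$$\langle\hat P_\lambda\rangle=\frac{(At^{N-1})_\lambda}{(qBt^{2N-2})_\lambda}\Big(1+\frac{(1-t)C}{1-C}\sum_i(q^{\lambda_i}-1)t^{-i}\Big).$$
The last factor equals
$$P_\lambda\Big[\frac{1-C^k}{1-t^k}+(q^k-1)\frac{C^k}{t^k}\Big]\Big/P_\lambda\Big[\frac{1-C^k}{1-t^k}\Big].$$
For $C=t^n$ with $n$ large, this is the evaluation symmetry [M, VI (6.6)] between $\lambda$ and $(1)$. It follows for all $C$ by rationality. Multiplying by $P_\lambda(1,t,\dots,t^{N-1})$ completes the proof. ∎

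### Two particles do not suffice in Theorem 2

For $0<\xi<1$, put mass $w_n>0$ at each of $\pm q^n$, where
$$\sum_nw_nz^n=\frac{(-\xi z;q^2)_\infty^2}{(qz;q^2)_\infty(q\xi^2z;q^2)_\infty}.$$
Let $P(Z)=(1-Z)(1-\xi^2Z)$ and $Q(Z)=(1+\xi Z)^2$. The moments satisfy $Q(Z)S^2u=P(qZ)u$. These coefficients are coprime quadratics, so (9) fails and the weight is not big $q$-Jacobi.

Define $\rho$ by $\rho_0=1$ and $S\rho/\rho=P(qZ)/Q(qZ)$, and put $h=\rho^{-1}P(Z)u/Q(Z)$. Then $h_0=h_1=0\ne h_2$, and
$$\rho h=\frac{P(Z)}{Q(Z)}u,\qquad\rho Sh=Su,\qquad\rho S^2h=\frac{Q(qZ)}{Q(Z)}u.$$
By (10), identity (13) reduces to
$$(Z_1-qZ_2)\,\Omega(qZ_1,Z_2)=(qZ_1-Z_2)\,\Omega(Z_1,qZ_2),\qquad\Omega(x,y)=P(x)Q(y)-Q(x)P(y).$$
This holds because $\Omega(x,y)=(1+\xi)^2(y-x)(1-\xi^2xy)$. By Lemma 6, this two-sided weight is $(2,2)$-superintegrable.
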